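\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.8cm,vmargin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Set}{\mathrm{Set}}
\newcommand{\VV}{\mathbb V}
\newcommand{\UU}{\mathcal U}
\newcommand{\tab}{\operatorname{tab}}
\newcommand{\fst}{\operatorname{fst}}
\newcommand{\snd}{\operatorname{snd}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\two}{\operatorname{two}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\SigT}{\operatorname{Sig}}
\newcommand{\PiT}{\operatorname{Pi}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Next}{\operatorname{Next}}
\newcommand{\els}{\operatorname{els}}
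\newcommand{\app}{\mathrm{app}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Sum}{\mathrm{Sum}}
\newcommand{\Sumrec}{\textup{Sum-rec}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\wh}{\mathrm{wh}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\var}{\mathrm{v}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\seq}{\Longrightarrow}

\title{From type theory to setoids by way of tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Palmgren constructed, inside intensional type theory, a setoid model of extensional Martin-L\"of type theory with a cumulative hierarchy of universes and bracket types. We give a simpler proof of his result. Aczel's iterative sets are replaced by iterative \emph{tables}, well-founded trees whose branches come in key--value pairs. Every type and term former then becomes a total first-order operation on tables, and a single abstraction operator does all the binding. No transport maps or typing proofs enter the interpretation, and the congruence and substitution rules of all the formers follow from one lemma. Soundness for raw syntax with explicit substitutions is an immediate consequence.

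\medskip\noindent
Mathematics Subject Classification: 03B38, 03E70, 03F50
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short and complete proof of the main result of Palmgren \cite{palmgren2019}. The metatheory, which we call ITT, is intensional Martin-L\"of type theory with W-types and a superuniverse (Section \ref{meta}). It has neither function extensionality nor the K rule. As in \cite{palmgren2019}, a model is an interpretation of the judgement forms which is closed under the rules.

\begin{theorem}[Palmgren]\label{main}
In ITT one can construct a large setoid $\VV$, a family $\kappa$ of small setoids over $\VV$, and an interpretation of the judgement forms of type theory in which contexts are the members of $\VV$, such that the following hold.
\begin{enumerate}
\item[(a)] All rules of extensional Martin-L\"of type theory listed in \cite[\S7]{palmgren2019} are valid. These cover explicit substitutions, equality of contexts, $\Pi$- and $\Sigma$-types with $\eta$, identity types with reflection and uniqueness of proofs, natural numbers, the empty type, binary sums, bracket types, and cumulative universes $\Un_k$ \`a la Russell, where $k$ ranges over the natural numbers of ITT.
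\item[(b)] Up to judgemental equality, the substitutions $\Delta\longrightarrow\Gamma$ are the setoid maps $\kappa(\Delta)\to\kappa(\Gamma)$, the types over $\Gamma$ are the setoid maps $A:\kappa(\Gamma)\to\VV$, and the terms of type $A$ are the global elements of $\kappa\circ A$. Up to isomorphism, $\kappa$ takes $\Pi$, $\Sigma$ and the natural numbers to the usual setoid constructions.
\end{enumerate}
\end{theorem}

The obstacle for a setoid model is the conversion rule
\[
\frac{\Gamma\seq a::A\qquad \Gamma\seq A==B}{\Gamma\seq a::B}.
\]
Palmgren overcomes it by taking the values of both types and terms in Aczel's iterative sets \cite{aczel1978}, so that typing is membership. We keep this plan. Its cost in \cite{palmgren2019} comes from the fact that the constructions act on the \emph{indices} by which a set lists its elements. Equal sets have different indices, so comparisons go through transport maps, which must be shown to be coherent. An eliminator finds an index by inspecting a typing proof, so it takes that proof as an argument. Each former then needs its own congruence and substitution laws, some forty in all.

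We avoid these steps by changing the trees. A \emph{table} is a small family of rows, each consisting of a key and a value, which are again tables:
\[
\frac{I:\Set\qquad k:I\to V\qquad v:I\to V}{\tab(I,k,v):V}.
\]
The elements of a table are its keys. A pair is a table with one row. A function is the table of its arguments and values, and so is a family of types. There are three consequences.
\begin{enumerate}
\item Nothing has to be encoded or decoded. The projections take the union of all keys and of all values, and application takes the union of the values filed under a given key. These operations are defined on all tables and need no typing proof.
\item Types, terms and substitutions can be extensional functions on the whole of $V$. The context only says where they are to be compared. Transport between equal contexts is the identity.
\item Since a family is one table, $\Pi$ and $\Sigma$ are unary operations on tables. The only binder is the passage from a function to its graph, so congruence and substitution are proved once.
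\end{enumerate}

Tables are introduced in Section \ref{prel}. Sections \ref{basic}--\ref{bracket} construct the basic types, the universes and the bracket types. The interpretation is defined in Section \ref{interp}. Part (a) of the theorem is proved in Section \ref{rules}, where the rules are recalled, and part (b) in Section \ref{compare}. No result from the literature is used in the proofs.

\subsection*{Related work}

The theory interpreted goes back to Martin-L\"of \cite{ml1982}. Sets as trees, equality as bisimulation, and the construction of products from extensional choice functions are due to Aczel \cite{aczel1978,aczel1982}. Our universes and bracket types adapt those of \cite{palmgren2019} to tables; the former are related to the inaccessible sets of Rathjen, Griffor and Palmgren \cite{rgp}.

Making application total, so that raw terms can be interpreted before they are typed, is a known device in set-theoretic models. See Aczel \cite{aczel1999} and especially Barras \cite{barras}, who represents terms as extensional functions on environments, working in the impredicative set theory IZF. Reducing all binders to one is the idea of the Logical Framework \cite{nps}. Building objects from unions and singletons is the viewpoint of algebraic set theory \cite{jm}, and trees with two families of subtrees are familiar from Conway's games \cite{conway}, where the equality is different. Our contribution is the use of tables, for which these devices are available directly in ITT, without first developing a set theory.

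Setoid models of dependent type theory were studied by Hofmann \cite{hofmann} and Altenkirch \cite{altenkirch}, and universes for them by Altenkirch et al.\ \cite{abkss} and Pujet \cite{pujet}. The closest recent work is that of Pitts \cite{pitts}. He models extensional type theory with universes using a simpler notion of family than Palmgren's. His universes are inductive-recursive types of codes, carrying an equality of codes, a heterogeneous equality of elements and coercions. He also interprets raw syntax, which \cite{palmgren2019} does not do, by defining partial semantic functions through their graphs and proving them single-valued and total on well-formed expressions. Here there is one equality, there are no coercions, and the semantic function is total by construction (Corollary \ref{syntax}). Our syntax has explicit substitutions, whereas his is locally nameless. Both \cite{palmgren2019} and \cite{pitts} are checked in Agda. The present proof has not been machine-checked.

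\section{Preliminaries}\label{prel}

\subsection{Universes and setoids}\label{meta}

ITT has the type formers $N_0$, $N_1$, $N$, $+$, $\Sigma$, $\Pi$, $W$ and intensional identity types \cite{nps}, and a universe $\Set$ of \emph{small} types closed under them. A family $\UU:\Set$, $T:\UU\to\Set$ is called a \emph{universe} if it has codes for $N_0$, $N_1$, $N$ and code formers for $+$, $\Sigma$, $\Pi$, $W$, which $T$ decodes definitionally. We assume that $\Set$ is a \emph{superuniverse} \cite{palmgren1998}: for $I:\Set$ and $F:I\to\Set$ there is a universe $\Next(I,F)$ having codes for $I$ and for each $F(i)$. This is the operator $(\mathtt{Uo},\mathtt{To})$ of \cite[\S4]{palmgren2019}. We never use induction on codes.

Propositions are types. In particular $\exists$ is $\Sigma$, so witnesses can always be chosen by a function. We never assume that such a function respects equality.

A \emph{setoid} is a type with a $\Set$-valued equivalence relation, and it is \emph{small} if the type is. A function between setoids is \emph{extensional}, or a \emph{setoid map}, if it preserves the relations. Setoid maps are compared pointwise.

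\subsection{Tables}

\begin{definition}
The type of \emph{tables} is $V:=(W I:\Set)(I+I)$. We write $\tab(I,k,v)$ for the tree with root $I$ whose subtrees are given by $k$ on the left summand and by $v$ on the right. For a table $t$, let $\#t$ be its root, and for $i:\#t$ let $t_i$ and $t^i$ be its left and right subtrees at $i$, the $i$th \emph{key} and \emph{value}. The small type $s\approx t$ is defined by recursion on $s$ as
\begin{equation}\label{bisim}
(\forall i:\#s)(\exists j:\#t)(s_i\approx t_j\land s^i\approx t^j)\ \land\
(\forall j:\#t)(\exists i:\#s)(s_i\approx t_j\land s^i\approx t^j).
\end{equation}
The \emph{rows} $(x,y)$ and the \emph{elements} $x$ of $t$ are given by
\[
x\mapsto_t y\ :=\ (\exists i:\#t)(x\approx t_i\land y\approx t^i),
\qquad\quad
x\in t\ :=\ (\exists i:\#t)(x\approx t_i).
\]
The table $t$ is \emph{single-valued} if $x\mapsto_t y$ and $x\mapsto_t y'$ imply $y\approx y'$.
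\end{definition}

\begin{lemma}\label{ext}
The relation $\approx$ is an equivalence relation, and $s\approx t$ if and only if $s$ and $t$ have the same rows. The relations $x\mapsto_t y$ and $x\in t$ respect $\approx$ in all arguments.
\end{lemma}

\begin{proof}
Reflexivity, symmetry and transitivity are each proved by induction on the first table. For reflexivity take $j=i$. For symmetry exchange the halves of (\ref{bisim}) and apply the induction hypothesis to $s_i$ and $s^i$. If $r\approx s\approx t$, then each $i:\#r$ gives $j$ and then $l$ with $r_i\approx s_j\approx t_l$ and $r^i\approx s^j\approx t^l$, and each $l:\#t$ gives such $j$ and $i$. The induction hypothesis for $r_i$ and $r^i$ yields $r\approx t$.

Now (\ref{bisim}) says that every $(s_i,s^i)$ is a row of $t$ and every $(t_j,t^j)$ is a row of $s$. The remaining claims follow by symmetry and transitivity.
\end{proof}

We put $\VV:=(V,\approx)$ and call tables \emph{equal} when they are related by $\approx$. All descriptions of rows and elements below are up to this equality.

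\subsection{Operations on tables}

An \emph{operation} is an extensional function $V^n\to V$. For $n=0$ it is just a table. The two basic constructions are \emph{pairing} and \emph{union} over a small type $I$:
\begin{align*}
\langle a,b\rangle&:=\tab(N_1,\ \lambda u.a,\ \lambda u.b),\\
\textstyle\bigcup_{i:I}t(i)&:=\tab\bigl((\Sigma i:I)\#t(i),\ \lambda(i,j).t(i)_j,\ \lambda(i,j).t(i)^j\bigr).
\end{align*}
The only row of $\langle a,b\rangle$ is $(a,b)$, and the rows of a union are the rows of the tables $t(i)$. Hence by Lemma \ref{ext}:
\begin{equation}\label{const}
\text{if $I$ is inhabited and $t(i)\approx t$ for all $i$, then }\textstyle\bigcup_{i:I}t(i)\approx t.
\end{equation}
We write $0$ for the empty union and $s\cup t$ for the binary one, and put $\{a\}:=\langle a,0\rangle$. A \emph{set} is a table all of whose values equal $0$. Sets with the same elements are equal.

Two special unions will be used. For a binary operation $g$ and a small proposition $P$, let
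\[
\bigcup_{x\mapsto_t y}g(x,y):=\bigcup_{i:\#t}g(t_i,t^i),
\qquad\qquad
(t\mid P):=\bigcup_{p:P}t .
\]
As $g$ is extensional, the rows of the first are the rows of all tables $g(x,y)$ with $x\mapsto_t y$. We write it $\bigcup_{x\in t}g(x)$ when $g$ does not depend on $y$. A row belongs to $(t\mid P)$ exactly when $P$ holds and it is a row of $t$.

\begin{lemma}\label{expr}
Every expression built from variables and operations by pairing, $s\cup t$, $\bigcup_{x\mapsto_t y}$ and $(t\mid a\approx b)$ defines an operation in its free variables.
\end{lemma}

\begin{proof}
Argue by induction on the expression. In each case the description of the rows just given is unchanged when the ingredients are replaced by equal ones, so Lemma \ref{ext} applies.
\end{proof}

In particular the two \emph{projections} and \emph{lookup} are operations:
\[
\fst t:=\bigcup_{x\mapsto_t y}x,\qquad
\snd t:=\bigcup_{x\mapsto_t y}y,\qquad
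t\cdot a:=\bigcup_{x\mapsto_t y}(y\mid a\approx x).
\]
Lookup associates to the left. The \emph{graph} of a unary operation $b$ over a table $A$ is
\[
\gr(A,b):=\bigcup_{x\in A}\langle x,b(x)\rangle .
\]

\begin{lemma}\label{look}\leavevmode
\begin{enumerate}
\item[(a)] $\fst\langle a,b\rangle\approx a$ and $\snd\langle a,b\rangle\approx b$.
\item[(b)] If $t$ is single-valued and $a\mapsto_t y$, then $t\cdot a\approx y$.
\item[(c)] The rows of $\gr(A,b)$ are the $(x,b(x))$ with $x\in A$. Hence $\gr(A,b)$ depends only on the elements of $A$ and the values of $b$ at them. It is single-valued, and $\gr(A,b)\cdot a\approx b(a)$ for $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is an instance of (\ref{const}). In (b), the rows of $t\cdot a$ are the rows of those $y'$ with $a\mapsto_t y'$. The table $y$ is such a $y'$, and all the others equal it. Part (c) follows from the extensionality of $b$ and from (b).
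\end{proof}

\section{Basic types}\label{basic}

We regard a table $F$ as a family of types, indexed by its keys. Its sum is the set
\[
\SigT(F):=\bigcup_{x\mapsto_F Y}\ \bigcup_{y\in Y}\{\langle x,y\rangle\},
\]
and $\SigT$ is an operation by Lemma \ref{expr}. The product is the one former that refers to indices. A choice function $f:(\Pi i:\#F)\,\#(F^i)$ determines a table and a small proposition
\[
t_f:=\bigcup_{i:\#F}\bigl\langle F_i,(F^i)_{f(i)}\bigr\rangle,
\qquad
S(f):=(\forall i,j:\#F)\bigl(F_i\approx F_j\to (F^i)_{f(i)}\approx (F^j)_{f(j)}\bigr).
\]
Thus $S(f)$ says that $t_f$ is single-valued. Taking the union over all choice functions, we get the set
\[
\PiT(F):=\bigcup_{f}\,\bigl(\{t_f\}\mid S(f)\bigr).
\]

\begin{lemma}\label{pi}
We have $t\in\PiT(F)$ if and only if
\begin{enumerate}
\item[(i)] $t$ is single-valued,
\item[(ii)] every element of $t$ is an element of $F$, and
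\item[(iii)] whenever $x\mapsto_F Y$, there is $y\in Y$ with $x\mapsto_t y$.
\end{enumerate}
Consequently $\PiT$ is an operation.
\end{lemma}

\begin{proof}
If $S(f)$ holds, then $t_f$ has these properties by construction. Conversely, let $t$ have them. By (iii) we can choose $f$ so that every row of $t_f$ is a row of $t$. If $x\mapsto_t y$, then $x\approx F_i$ for some $i$ by (ii), and so $y\approx(F^i)_{f(i)}$ by (i). Thus $t\approx t_f$, and (i) gives $S(f)$. Finally, (i)--(iii) are unchanged when $F$ is replaced by an equal table, and a set is determined by its elements.
\end{proof}

\begin{lemma}\label{elements}
Let $A$ be a table and $B$ a unary operation.
\begin{enumerate}
\item[(a)] The elements of $\SigT(\gr(A,B))$ are the pairs $\langle a,b\rangle$ with $a\in A$ and $b\in B(a)$.
\item[(b)] If $b$ is an operation with $b(x)\in B(x)$ for all $x\in A$, then $\gr(A,b)\in\PiT(\gr(A,B))$.
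\item[(c)] If $c\in\PiT(\gr(A,B))$, then $c\cdot x\in B(x)$ for all $x\in A$, and $c\approx\gr(A,\lambda x.\,c\cdot x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{look}(c) gives (a), and also conditions (i)--(iii) for (b). In (c), let $x\in A$. By (iii) there is $y\in B(x)$ with $x\mapsto_c y$, and $y\approx c\cdot x$ by (i) and Lemma \ref{look}(b). So $(x,c\cdot x)$ is a row of $c$ for each $x\in A$. By (i) and (ii) there are no other rows.
\end{proof}

For identity types we use the operation $\Eq(a,b):=(\{0\}\mid a\approx b)$, for which
\begin{equation}\label{eq}
c\in\Eq(a,b)\iff a\approx b\ \land\ c\approx 0.
\end{equation}

The numerals are $\overline 0:=0$ and $\overline{n+1}:=\{\overline n\}$. We write $1$ for $\overline 1$ and put $\omega:=\bigcup_{n:N}\{\overline n\}$. Since $0$ has no element and $\{a\}$ has just the element $a$, a double induction shows that $\overline n\approx\overline m$ implies $\mathrm{Id}_N(n,m)$. For tables $d$, $E$, $c$ define
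\[
r_0:=d,\qquad r_{n+1}:=E\cdot\overline n\cdot r_n,\qquad
\rec(d,E,c):=\Bigl(\,\bigcup_{n:N}\langle\overline n,r_n\rangle\Bigr)\cdot c .
\]
By induction on $n$, each $r_n$ is extensional in $d$ and $E$, so $\rec$ is an operation. The table in parentheses is single-valued, and therefore
\begin{equation}\label{rec}
\rec(d,E,\overline n)\approx r_n .
\end{equation}

For binary sums we use $\two(a,b):=\langle 0,a\rangle\cup\langle 1,b\rangle$. It too is single-valued, so
\begin{equation}\label{two}
\two(a,b)\cdot 0\approx a,\qquad \two(a,b)\cdot 1\approx b.
\end{equation}
The elements of $\SigT(\two(A,B))$ are the $\langle0,a\rangle$ with $a\in A$ and the $\langle 1,b\rangle$ with $b\in B$.

\section{Universes}\label{univ}

Fix a universe $(\UU,T)$. The small type $W_{\UU}:=(Wa:\UU)(T(a)+T(a))$ is mapped into $V$ by the recursion
\[
e(\sup(a,b)):=\tab\bigl(T(a),\ \lambda i.\,e(b(\mathrm{inl}\,i)),\ \lambda i.\,e(b(\mathrm{inr}\,i))\bigr).
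\]
Let $H:=\tab(W_{\UU},e,\lambda w.0)$, the set whose elements are the tables $e(w)$. By a \emph{presentation} we mean a table $\tab(T(a),k,v)$ with $a:\UU$ and $k(i),v(i)\in H$ for all $i$.

\begin{lemma}\label{pres}
A table is an element of $H$ if and only if it equals a presentation.
\end{lemma}

\begin{proof}
Each $e(\sup(a,b))$ is a presentation. Conversely, given a presentation, choose $b:T(a)+T(a)\to W_{\UU}$ with $k(i)\approx e(b(\mathrm{inl}\,i))$ and $v(i)\approx e(b(\mathrm{inr}\,i))$. Then the presentation equals $e(\sup(a,b))$.
\end{proof}

Call a proposition \emph{coded} if it is logically equivalent to $T(c)$ for some $c:\UU$. By choosing codes and applying the code formers for $\Sigma$ and $\Pi$, we see that coded propositions are closed under $\land$, $\to$, and both quantifiers over any $T(a)$.

\begin{lemma}\label{coded}
If $s,t\in H$, then $s\approx t$ is coded.
\end{lemma}

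\begin{proof}
We may take $s$ to be $e(w)$, and we use induction on $w$, for all $t\in H$ at once. Replace $t$ by a presentation. Then the quantifiers in (\ref{bisim}) range over types of the form $T(a)$, and the equations under them are coded by the induction hypothesis.
\end{proof}

\begin{lemma}\label{closure}\leavevmode
\begin{enumerate}
\item[(a)] If $t\in H$ and $x\mapsto_t y$, then $x,y\in H$. If $x,y\in H$, then $\langle x,y\rangle\in H$.
\item[(b)] If $t(i)\in H$ for all $i:T(a)$, then $\bigcup_{i:T(a)}t(i)\in H$. In particular $0\in H$.
\item[(c)] If $t\in H$ and the small proposition $P$ is coded, then $(t\mid P)\in H$.
\item[(d)] If $t\in H$ and $g$ is an operation with $g(x,y)\in H$ whenever $x\mapsto_t y$, then $\bigcup_{x\mapsto_t y}g(x,y)\in H$.
\item[(e)] If $F\in H$, then $\SigT(F)\in H$ and $\PiT(F)\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{pres}, using the code for $N_1$. For (b), choose a presentation of each $t(i)$, with root $T(b(i))$. Their union is a presentation, because its root $(\Sigma i:T(a))T(b(i))$ has a code. Parts (c) and (d) reduce to (b) when $P$ is replaced by an equivalent $T(c)$ and $t$ by a presentation, respectively.

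For $\SigT(F)$ use (a), and (d) twice. Since $\PiT$ is an operation, two applications of Lemma \ref{pres} allow us to assume that
\[
F=\tab\bigl(T(a),\ k,\ \lambda i.\tab(T(b(i)),y_i,z_i)\bigr)
\]
with all $k(i)$ and $y_i(j)$ in $H$. The type of choice functions is then $(\Pi i:T(a))T(b(i))$, which has a code. Each $\{t_f\}$ is in $H$ by (a) and (b), and each $S(f)$ is coded by Lemma \ref{coded}. So $\PiT(F)\in H$ by (c) and (b).
\end{proof}

\begin{corollary}\label{formers}
Let $A,A'\in H$ and $a,b\in A$, and let $B$ be an operation with $B(x)\in H$ for all $x\in A$. Then the following are elements of $H$:
\[
0,\quad \omega,\quad \PiT(\gr(A,B)),\quad \SigT(\gr(A,B)),\quad \SigT(\two(A,A')),\quad \Eq(a,b).
\]
\end{corollary}

\begin{proof}
We refer to the parts of Lemma \ref{closure}. The numerals, $\omega$ and $\two(A,A')$ are in $H$ by (a) and (b), and $\gr(A,B)$ is in $H$ by (a) and (d). Now apply (e). Finally $a,b\in H$ by (a), so Lemma \ref{coded} and (c) give $\Eq(a,b)\in H$.
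\end{proof}

To obtain the hierarchy, let $(I_0,F_0)$ be the empty family and $(I_{k+1},F_{k+1}):=\Next(I_k,F_k)$, by recursion on $k:N$. Let $e_k$ and $H_k$ be the map and the set belonging to the universe $(\UU_k,T_k):=\Next(I_k,F_k)$.

\begin{lemma}\label{hier}
Every element of $H_k$ is an element of $H_{k+1}$, and $H_k\in H_{k+1}$.
\end{lemma}

\begin{proof}
Each $T_k(a)$ has a code in $\UU_{k+1}$. Hence $e_k(w)\in H_{k+1}$, by induction on $w$ and Lemma \ref{pres}. The type $\UU_k$ also has a code in $\UU_{k+1}$, and therefore so has $W_{\UU_k}$. Thus $H_k$ is itself a presentation relative to $\UU_{k+1}$.
\end{proof}

\section{Bracket types}\label{bracket}

The bracket type of Awodey and Bauer \cite{ab} records only whether a type is inhabited. The corresponding operation is $\Sq(A):=\bigcup_{x\in A}\{0\}$.

\begin{lemma}\label{sq}\leavevmode
\begin{enumerate}
\item[(a)] $c\in\Sq(A)$ if and only if $c\approx0$ and $A$ has an element.
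\item[(b)] If $a\in A$ and the operation $b$ is constant on the elements of $A$, then $\snd(\gr(A,b))\approx b(a)$.
\item[(c)] If $A\in H_k$, then $\Sq(A)\in H_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds by definition, (b) by (\ref{const}), and (c) by Lemma \ref{closure}(d).
\end{proof}

\section{Interpretation}\label{interp}

A context is a table. Types, terms and substitutions are all unary operations. We write $a=_\Gamma b$ if $a(\gamma)\approx b(\gamma)$ for all $\gamma\in\Gamma$. The eight judgement forms have the following meanings.
\[
\begin{array}{l@{\qquad\qquad}l}
\Gamma\ \mathrm{context} & \Gamma\text{ is a table}\\
\Gamma==\Delta & \Gamma\approx\Delta\\
\Gamma\seq A\ \mathrm{type} & A\text{ is a unary operation}\\
\Gamma\seq A==B & A=_\Gamma B\\
\Gamma\seq a::A & a(\gamma)\in A(\gamma)\text{ for all }\gamma\in\Gamma\\
\Gamma\seq a==b::A & \Gamma\seq a::A\text{ and }a=_\Gamma b\\
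f:\Delta\longrightarrow\Gamma & f(\delta)\in\Gamma\text{ for all }\delta\in\Delta\\
f==g:\Delta\longrightarrow\Gamma & f:\Delta\longrightarrow\Gamma\text{ and }f=_\Delta g
\end{array}
\]
The structural symbols are interpreted by
\begin{gather*}
\langle\rangle:=1,\qquad \Gamma\rhd A:=\SigT(\gr(\Gamma,A)),\qquad \dn:=\fst,\qquad \var:=\snd,\\
\id:=\lambda x.x,\qquad \phi_p:=\id,\qquad f\frown g:=f\circ g,\\
a[f]:=a\circ f,\qquad \langle f,a\rangle:=\lambda\delta.\langle f(\delta),a(\delta)\rangle .
\end{gather*}
Here $\dn$ is the projection from an extended context, $\var$ is the last variable, and $\phi_p$ is the substitution belonging to a proof $p$ of $\Gamma==\Delta$. We abbreviate $\els(a):=\langle\id,a\rangle$ and $\up h:=\langle h\frown\dn,\var\rangle$.

The \emph{abstraction} of $b$ over the type $A$ is
\[
\Lambda_A b:=\lambda\gamma.\ \gr\bigl(A(\gamma),\ \lambda x.\,b\langle\gamma,x\rangle\bigr),
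\]
which is an operation by Lemma \ref{expr}. An operation $o$ is applied to unary operations pointwise, so that $o(a_1,\dots,a_n)$ means $\lambda\gamma.\,o(a_1(\gamma),\dots,a_n(\gamma))$. With this convention the formers are:
\begin{equation}\label{table}
\begin{array}{l@{\qquad}l}
\Pi(A,B):=\PiT(\Lambda_AB) & \lambda(A,B,b):=\Lambda_Ab,\quad \app(c,a):=c\cdot a\\[4pt]
\ID(A,a,b):=\Eq(a,b) & \mathrm{rr}(a):=0\\[4pt]
\Sigma(A,B):=\SigT(\Lambda_AB) & \pr(a,b):=\langle a,b\rangle,\quad \pr_1(c):=\fst c,\quad \pr_2(c):=\snd c\\[4pt]
\Nat:=\omega & \mathrm{zero}:=0,\quad \mathrm s(a):=\{a\},\\
 & \Rec(C,d,e,c):=\rec(d,\Lambda_{\Nat}\Lambda_Ce,c)\\[4pt]
\mathrm N_0:=0 & \mathrm R_0(C,c):=0\\[4pt]
\Sum(A,B):=\SigT(\two(A,B)) & \mathrm{lf}(a):=\langle0,a\rangle,\quad \mathrm{rg}(b):=\langle1,b\rangle,\\
 & \Sumrec(A,B,C,d,e,c):=\\
 & \qquad\two(\Lambda_Ad,\Lambda_Be)\cdot(\fst c)\cdot(\snd c)\\[4pt]
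\Un_k:=H_k & \\[4pt]
\Br(A):=\Sq(A) & \mathrm{br}(a):=0,\quad \wh(A,B,c,b):=\snd(\Lambda_Ab)
\end{array}
\end{equation}
In \cite{palmgren2019} many of these symbols carry further arguments, namely types and proofs of premises. Our interpretation ignores them, and we leave them out of the notation.

\section{Interpreted rules}\label{rules}

We now prove Theorem \ref{main}(a), following the grouping of the rules in \cite[\S7]{palmgren2019}. Evident misprints in that list, such as $\Gamma$ for $\Delta$ in some substitution rules, are corrected without comment.

To verify an equation $\Gamma\seq a==b::A$ it suffices to show that $a=_\Gamma b$ and that one of the two sides has type $A$, since $\in$ respects $\approx$. In every rule the second condition is a premise, or follows from the premises by the typing rules. So for equations we check only $a=_\Gamma b$, and likewise for equations between substitutions.

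\subsection{Substitutions and general equality rules}

The first rules are the presuppositions, the reflexivity, symmetry and transitivity of the four equality judgements, and the conversion of $a::A$ and $a==b::A$ along $A==B$. They all follow from Lemma \ref{ext}.

If $f:\Delta\longrightarrow\Gamma$, then whatever holds of all $\gamma\in\Gamma$ holds of $f(\delta)$ for all $\delta\in\Delta$. Hence composing with $f$ carries each judgement about types or terms over $\Gamma$, or substitutions out of $\Gamma$, to the corresponding judgement for $\Delta$. Also $\id:\Gamma\longrightarrow\Gamma$. The unit and associativity laws for $\frown$, and the laws
\[
a[\id]==a,\qquad a[f\frown g]==a[f][g]
\]
for types and terms, are those of function composition. If $f=_\Delta g$, then $a\circ f=_\Delta a\circ g$ because $a$ is extensional. So $a[f]$ and $h\frown f$ respect equality in $f$ as well.

If $p$ proves $\Gamma==\Delta$, then $\Gamma$ and $\Delta$ have the same elements, so $\phi_p:\Gamma\longrightarrow\Delta$. The rules saying that $\phi_p$ is independent of $p$ and preserves identities and composition hold because $\phi_p$ is $\id$.

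\subsection{Context extension and associated rules}

Both $\langle\rangle$ and $\Gamma\rhd A$ are tables. By Lemma \ref{elements}(a), the elements of $\Gamma\rhd A$ are the pairs $\langle\gamma,x\rangle$ with $\gamma\in\Gamma$ and $x\in A(\gamma)$. By Lemma \ref{look}(a), $\dn$ and $\var$ send such a pair to $\gamma$ and $x$. This gives the rules
\[
\dn:\Gamma\rhd A\longrightarrow\Gamma,\qquad
\Gamma\rhd A\seq\var::A[\dn],\qquad
\frac{f:\Delta\longrightarrow\Gamma\qquad\Delta\seq a::A[f]}{\langle f,a\rangle:\Delta\longrightarrow\Gamma\rhd A}
\]
and the equations
\[
\dn\frown\langle f,a\rangle==f,\qquad \var[\langle f,a\rangle]==a,\qquad \langle\dn,\var\rangle==\id .
\]
The equation $\langle f,a\rangle\frown h==\langle f\frown h,a[h]\rangle$ holds by definition, and $\langle f,a\rangle$ respects equality because pairing does. The rules for $\els(a)$ and $\up h$ are instances of these.

Finally, suppose that $p$ proves $\Gamma==\Delta$ and that $\Gamma\seq A==B[\phi_p]$, that is, $A=_\Gamma B$. Then $\gr(\Gamma,A)\approx\gr(\Delta,B)$ by Lemma \ref{look}(c), so we have a proof $q$ of $\Gamma\rhd A==\Delta\rhd B$. The accompanying equations $\phi_p\frown\dn==\dn\frown\phi_q$ and $\var==\var[\phi_q]$ hold because $\phi_p$ and $\phi_q$ are $\id$.

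\subsection{Rules for particular type constructions}

The \emph{formation rules} hold because every entry of (\ref{table}) is an operation. Each former also has two further rules. Its \emph{congruence rule} says that the results are equal when corresponding arguments are equal, each in its own context, with $\phi$ inserted where the two contexts differ. Its \emph{substitution rule} says that applying $[h]$ to the result is the same as applying $[h]$, $[\up h]$ or $[\up\up h]$ to each argument, according as zero, one or two variables are bound in it. For example,
\[
\Rec(C,d,e,c)[h]==\Rec(C[\up h],d[h],e[\up\up h],c[h]).
\]

\begin{lemma}\label{uniform}
Every former in (\ref{table}) satisfies its congruence rule and its substitution rule.
\end{lemma}

\begin{proof}
We first treat abstraction. If $A=_\Gamma A'$ and $b=_{\Gamma\rhd A}b'$, then $\Lambda_Ab=_\Gamma\Lambda_{A'}b'$ by Lemma \ref{look}(c). Since $(\up h)\langle\delta,x\rangle\approx\langle h(\delta),x\rangle$, we also have, for every $\delta$,
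\[
(\Lambda_Ab)[h](\delta)=\gr\bigl(A(h(\delta)),\ \lambda x.\,b\langle h(\delta),x\rangle\bigr)\approx\bigl(\Lambda_{A[h]}(b[\up h])\bigr)(\delta).
\]
So both rules hold for $\Lambda_Ab$. Applying them twice, they hold for $\Lambda_{\Nat}\Lambda_Ce$.

Every entry of (\ref{table}) has the form $o(a_1,\dots,a_n)$. Here $o$ is a fixed operation, and each $a_j$ is either an argument in which no variable is bound, or the abstraction of an argument over the types of its bound variables. Pointwise application of $o$ preserves $=_\Gamma$ because $o$ is extensional, and it commutes with $[h]$ by definition.
\end{proof}

There remain the introduction, elimination and computation rules. In stating them we omit the prefix $\Gamma\seq$ and premises of the form ``$A$ type''. An equation given without premises is asserted under the premises that type its left side, and at that type.

In verifying them we fix $\gamma\in\Gamma$ and suppress it. Thus we write $A$ for $A(\gamma)$, $B(x)$ for $B\langle\gamma,x\rangle$, and $e(x,z)$ for $e\langle\langle\gamma,x\rangle,z\rangle$. In this notation $B[\els(a)]$ has the value $B(a)$ and $\Lambda_Ab$ has the value $\gr(A,b)$. A premise $\Gamma\rhd A\seq b::B$ gives $b(x)\in B(x)$ for all $x\in A$.

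\subsubsection{$\Pi$-rules}
\begin{gather*}
\frac{\Gamma\rhd A\seq b::B}{\lambda(A,B,b)::\Pi(A,B)}\qquad\quad
\frac{c::\Pi(A,B)\qquad a::A}{\app(c,a)::B[\els(a)]}\\[6pt]
\app(\lambda(A,B,b),a)==b[\els(a)]\qquad\quad
\frac{c::\Pi(A,B)}{\lambda(A,B,\app(c[\dn],\var))==c::\Pi(A,B)}
\end{gather*}
Introduction is Lemma \ref{elements}(b). Elimination and the $\eta$-rule are Lemma \ref{elements}(c). The $\beta$-rule is Lemma \ref{look}(c), which needs only $a\in A$.

\subsubsection{Id-rules}
\[
\frac{a::A}{\mathrm{rr}(a)::\ID(A,a,a)}\qquad
\frac{a::A\quad b::A\quad t::\ID(A,a,b)}{a==b::A}\qquad
\frac{a::A\quad t::\ID(A,a,a)}{t==\mathrm{rr}(a)::\ID(A,a,a)}
\]
All three are contained in (\ref{eq}).

\subsubsection{$\Sigma$-rules}
\begin{gather*}
\frac{a::A\qquad b::B[\els(a)]}{\pr(a,b)::\Sigma(A,B)}\qquad
\frac{c::\Sigma(A,B)}{\pr_1(c)::A}\qquad
\frac{c::\Sigma(A,B)}{\pr_2(c)::B[\els(\pr_1(c))]}\\[6pt]
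\pr_1(\pr(a,b))==a\qquad \pr_2(\pr(a,b))==b\qquad
\frac{c::\Sigma(A,B)}{c==\pr(\pr_1(c),\pr_2(c))::\Sigma(A,B)}
\end{gather*}
By Lemma \ref{elements}(a) the elements of $\Sigma(A,B)$ are the $\langle a,b\rangle$ with $a\in A$ and $b\in B(a)$. By Lemma \ref{look}(a) the projections recover $a$ and $b$.

\subsubsection{$N$-rules}
\begin{gather*}
\mathrm{zero}::\Nat\qquad\quad \frac{a::\Nat}{\mathrm s(a)::\Nat}\\[6pt]
\frac{d::C[\els(\mathrm{zero})]\qquad \Gamma\rhd\Nat\rhd C\seq e::C[\langle\dn,\mathrm s(\var)\rangle][\dn]\qquad c::\Nat}{\Rec(C,d,e,c)::C[\els(c)]}\\[6pt]
\Rec(C,d,e,\mathrm{zero})==d\qquad
\Rec(C,d,e,\mathrm s(a))==e[\langle\els(a),\Rec(C,d,e,a)\rangle]
\end{gather*}
The elements of $\omega$ are the numerals, which gives the introduction rules. The premises on $d$ and $e$ say that $d\in C(\overline0)$, and that $e(\overline n,z)\in C(\overline{n+1})$ for $z\in C(\overline n)$. Let $E$ be the value of $\Lambda_{\Nat}\Lambda_Ce$. By Lemma \ref{look}(c), used twice, $E\cdot\overline n\cdot z\approx e(\overline n,z)$ for $z\in C(\overline n)$. Induction on $n$ now gives
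\[
r_n\in C(\overline n)\qquad\text{and}\qquad r_{n+1}\approx e(\overline n,r_n).
\]
Since $c$ and $a$ equal numerals, (\ref{rec}) gives the elimination rule and both equations.

\subsubsection{$N_0$-rules}
\[
\frac{c::\mathrm N_0}{\mathrm R_0(C,c)::C[\els(c)]}
\]
The premise gives $c\in0$, which is absurd.

\subsubsection{$+$-rules}
\begin{gather*}
\frac{a::A}{\mathrm{lf}(a)::\Sum(A,B)}\qquad\quad
\frac{b::B}{\mathrm{rg}(b)::\Sum(A,B)}\\[6pt]
\frac{\Gamma\rhd A\seq d::C[\langle\dn,\mathrm{lf}(\var)\rangle]\qquad
\Gamma\rhd B\seq e::C[\langle\dn,\mathrm{rg}(\var)\rangle]\qquad c::\Sum(A,B)}
{\Sumrec(A,B,C,d,e,c)::C[\els(c)]}\\[6pt]
\Sumrec(A,B,C,d,e,\mathrm{lf}(a))==d[\els(a)]\\
\Sumrec(A,B,C,d,e,\mathrm{rg}(b))==e[\els(b)]
\end{gather*}
The elements of $\Sum(A,B)$ were listed after (\ref{two}), and this gives the introduction rules. If $c\approx\langle0,a\rangle$ with $a\in A$, then by (\ref{two}) and Lemma \ref{look} the eliminator has the value $\gr(A,d)\cdot a\approx d(a)$. This is an element of $C(c)$ by the first premise. If $c\approx\langle1,b\rangle$ with $b\in B$, the value is likewise $e(b)\in C(c)$.

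\subsubsection{Universe rules}
\begin{gather*}
\Nat::\Un_k\qquad \mathrm N_0::\Un_k\qquad
\frac{A::\Un_k\quad B::\Un_k}{\Sum(A,B)::\Un_k}\qquad
\frac{A::\Un_k\quad a::A\quad b::A}{\ID(A,a,b)::\Un_k}\\[6pt]
\frac{A::\Un_k\qquad\Gamma\rhd A\seq B::\Un_k}{\Pi(A,B)::\Un_k}\qquad
\frac{A::\Un_k\qquad\Gamma\rhd A\seq B::\Un_k}{\Sigma(A,B)::\Un_k}\\[6pt]
\Un_k::\Un_{k+1}\qquad\quad \frac{A::\Un_k}{A::\Un_{k+1}}\\[6pt]
\frac{A::\Un_k}{A\ \mathrm{type}}\qquad
\frac{A==B::\Un_k}{A==B}\qquad
\frac{A::\Un_k\quad B::\Un_k\quad A==B}{A==B::\Un_k}
\end{gather*}
The first two lines are Corollary \ref{formers}, and the third is Lemma \ref{hier}. The last line holds by definition, since types and terms are the same kind of object and are compared in the same way.

\subsubsection{Bracket type rules}
\begin{gather*}
\frac{a::A}{\mathrm{br}(a)::\Br(A)}\qquad
\frac{a::\Br(A)\quad b::\Br(A)}{a==b::\Br(A)}\qquad
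\frac{A::\Un_k}{\Br(A)::\Un_k}\\[6pt]
\frac{c::\Br(A)\qquad\Gamma\rhd A\seq b::B[\dn]\qquad
\Gamma\rhd A\rhd A[\dn]\seq b[\dn]==b[\up\dn]::B[\dn][\dn]}{\wh(A,B,c,b)::B}\\[6pt]
\wh(A,B,\mathrm{br}(a),b)==b[\els(a)]\qquad
\frac{c::\Br(A)\qquad\Gamma\rhd\Br(A)\seq b::B[\dn]}{\wh(A,B,c,b[\langle\dn,\mathrm{br}(\var)\rangle])==b[\els(c)]::B}
\end{gather*}
The first line is Lemma \ref{sq}(a) and (c). In the elimination rule, the first premise provides some $a\in A$, and the third says that $b(x)\approx b(y)$ for all $x,y\in A$. By Lemma \ref{sq}(b), the eliminator has the value $b(a)\in B$ for any such $a$. This proves the $\beta$-rule too. In the last rule, $A$ has an element and $c\approx0$, and the abstracted term is constantly $b(0)$. So the left side has the value $b(0)\approx b(c)$.

\medskip
This completes the proof of Theorem \ref{main}(a).

\subsection{Hidden arguments}

Since the interpretation ignores proof arguments, it applies to expressions that are not yet known to be well typed. Suppose that raw contexts and expressions are defined inductively from the symbols of Section \ref{interp}, with proof arguments erased, and that derivability is defined inductively by the rules above.

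\begin{corollary}\label{syntax}
In ITT with these inductive definitions, every raw context and expression has a value, and every derivable judgement is true of the values. No judgement $\langle\rangle\seq c::\mathrm N_0$ is derivable.
\end{corollary}

\begin{proof}
The clauses of Section \ref{interp} have no side conditions, so they define the values by structural recursion. The rules were verified for arbitrary tables and operations, so soundness follows by induction on derivations. A derivation of $\langle\rangle\seq c::\mathrm N_0$ would give $c(0)\in0$.
\end{proof}

\section{Comparing tables and setoids}\label{compare}

It remains to prove Theorem \ref{main}(b). Families of setoids have played no part so far, and we need them only to state this comparison.

A \emph{family} $G$ over a setoid $X$ consists of setoids $G(x)$ and setoid maps $G(p):G(x)\to G(y)$ for $p:x=_Xy$, which are independent of $p$ and preserve identities and composition. A \emph{global element} is a dependent function $u$ such that $G(p)(u(x))$ equals $u(y)$ for all $p:x=_Xy$. The global elements, compared pointwise, form the setoid $\Pi(X,G)$. In the setoid $\Sigma(X,G)$, pairs $(x,u)$ and $(y,u')$ are equal if $G(p)(u)$ equals $u'$ for some $p:x=_Xy$.

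\begin{definition}
For a table $t$, the small setoid $\kappa(t)$ is the type $\#t$ with $i\sim j$ defined as $t_i\approx t_j$. For $p:s\approx t$ and $i:\#s$, let $\kappa(p)(i)$ be the index supplied by the first half of (\ref{bisim}).
\end{definition}

Since $s_i\approx t_{\kappa(p)(i)}$, we have
\begin{equation}\label{transport}
\kappa(p)(i)\sim j\iff s_i\approx t_j .
\end{equation}
The right side does not mention $p$, and $\approx$ is an equivalence relation. It follows that $\kappa$ is a family over $\VV$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
\emph{Types.} An operation $A$ restricts to the setoid map $\lambda i.A(\Gamma_i):\kappa(\Gamma)\to\VV$, and $A=_\Gamma B$ says exactly that the restrictions of $A$ and $B$ are equal. Every setoid map $g:\kappa(\Gamma)\to\VV$ is a restriction. Indeed, the table $t:=\tab(\#\Gamma,\lambda i.\Gamma_i,g)$ is single-valued, so $\lambda x.\,t\cdot x$ extends $g$ by Lemma \ref{look}(b).

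\emph{Terms and substitutions.} Given $\Gamma\seq a::A$, choose indices $u(i)$ with $a(\Gamma_i)\approx A(\Gamma_i)_{u(i)}$. This equation determines $u$ up to $\sim$ from $a$, and $a$ up to $=_\Gamma$ from $u$. By (\ref{transport}), a dependent function $u$ is a global element of $\kappa\circ A$ exactly when $\lambda i.A(\Gamma_i)_{u(i)}$ is a setoid map. So every term gives a global element, and by the extension property just proved every global element comes from a term. Substitutions $\Delta\longrightarrow\Gamma$ are the terms over $\Delta$ of the constant type $\Gamma$, so they correspond to the setoid maps $\kappa(\Delta)\to\kappa(\Gamma)$.

\emph{Formers.} If the elements of a table $t$ are the $x(l)$ for $l:L$, then choosing indices in both directions shows that $\kappa(t)$ is isomorphic to $L$ with the equality $x(l)\approx x(l')$. In particular $\kappa(\omega)\cong(N,\mathrm{Id}_N)$.

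Now let $A$ be a table and $B$ an operation, and let $G$ be the family over $\kappa(A)$ with $G(i)=\kappa(B(A_i))$. We may replace $\gr(A,B)$ by the equal table $F:=\tab(\#A,\lambda i.A_i,\lambda i.B(A_i))$. The elements of $\SigT(F)$ are the pairs $\langle A_i,B(A_i)_u\rangle$. By (\ref{transport}), two of them are equal exactly when their indices $(i,u)$ are equal in $\Sigma(\kappa(A),G)$. The elements of $\PiT(F)$ are the $t_f$ with $S(f)$, and by (\ref{transport}) the condition $S(f)$ says that $f$ is a global element of $G$. For such $f$ we have $t_f\cdot A_i\approx B(A_i)_{f(i)}$, so $t_f\approx t_{f'}$ exactly when $f(i)\sim f'(i)$ for all $i$. Therefore
\[
\kappa(\SigT(\gr(A,B)))\cong\Sigma(\kappa(A),G),\qquad
\kappa(\PiT(\gr(A,B)))\cong\Pi(\kappa(A),G).\qedhere
\]
\end{proof}

\section{Conclusion}

We have obtained a setoid model of all the rules in Palmgren's list from one W-type and one bisimulation, with his universe operator supplying the hierarchy. The superuniverse and W-types suffice, as he expected, and no other inductive-recursive definition is needed. The rules were verified without families of setoids, coherence laws or encoded pairs. Because every former is a total operation, the same verification also proves soundness for the raw syntax.

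\end{document}
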